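\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{\bf An elementary proof of the Liouville theorem\\
for the Euler equations in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Hamel and Nadirashvili states that a steady planar flow of an
ideal incompressible fluid is a shear flow as soon as its speed lies between
two positive constants. We give a short proof which uses only integration by
parts and the Cauchy--Schwarz inequality. The main point is that the balance
of angular momentum turns the energy identity for the argument of the flow
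into an inequality whose right-hand side is linear in the gradient of the
argument. The same proof allows the pointwise bounds on the speed to be
replaced by a logarithmic bound on averages over circles.
\end{abstract}


\section{Introduction and main results}\label{intro}

This paper deals with the stationary incompressible Euler equations
\begin{equation}\label{euler}
\left\{\begin{array}{ll}
v\cdot\nabla v+\nabla p=0 & \text{in }\R^2,\\[3pt]
\dv v=0 & \text{in }\R^2.
\end{array}\right.
\end{equation}
Unless otherwise stated, the velocity $v=(v_1,v_2)$ and the pressure $p$ are
of class $C^1(\R^2)$. For $x=(x_1,x_2)$ we write $x^\perp=(-x_2,x_1)$. We call
$v$ a shear flow when
\begin{equation}\label{shear}
v(x)=V(x\cdot e^\perp)\,e\quad\text{for all }x\in\R^2,
\end{equation}
for some unit vector $e$ and some function $V:\R\to\R$.

Our purpose is to give an elementary proof of the following result, which is
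due to Hamel and Nadirashvili \cite[Theorem~1.1]{hn} for flows of class $C^2$.

\begin{theo}\label{th1}
Let $v$ be a $C^1(\R^2)$ solution of \eqref{euler} such that, for some
$\eta\in(0,1]$,
\begin{equation}\label{bounds}
\eta\le|v|\le\eta^{-1}\quad\text{in }\R^2.
\end{equation}
Then $v$ has the form \eqref{shear}, with a function $V$ of constant strict
sign.
\end{theo}

Neither bound in \eqref{bounds} can simply be dropped. The solution
$(-\cosh x_1,\,x_2\sinh x_1)$, taken from \cite{hn}, satisfies the lower bound
and is not a shear flow. On the other side, De Regibus and Ruiz \cite{dr}
constructed bounded non-shear flows which vanish nowhere in $\R^2$.

We know of two earlier proofs. The one in \cite{hn} shows that the streamlines
foliate the plane, and derives a semilinear equation for the stream function.
It then bounds the growth of the argument $\phi$ of $v$ by counting the arcs of
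streamlines and of their orthogonal trajectories, and compares this bound with
Moser's oscillation theorem \cite{m}. A much shorter proof, which covers
$H^1_{\rm loc}$ flows, was recently found by Gui, Li, Xie and Xu \cite{glxx};
it is the closest work to ours. There, the endpoint Calder\'on--Zygmund theorem
gives $p\in{\rm BMO}(\R^2)$. The John--Nirenberg inequality and a Caccioppoli
estimate for the equation $\dv(|v|^{-2}\nabla p)=0$ then give
$\nabla p\in L^2(\R^2)$. Finally, the maximum principle on well-chosen discs
shows that $p$ is constant.

The proof below needs no a priori estimate of $p$ or $\phi$. It uses no stream
function, singular integral, Harnack inequality or maximum principle, and it
relies on none of the results just quoted. It also applies to $H^1_{\rm loc}$
flows, see Remark~\ref{remH1}.

Several of its ingredients are known. The equation
$\dv(|v|^2\nabla\phi)=0$ is found in \cite{f} for semilinear problems and in
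\cite{hn} for Euler flows, and the identity \eqref{conj} behind it is found in
\cite{gxx,glxx}. Testing such an equation with its solution times a cut-off is
the method of Berestycki, Caffarelli and Nirenberg \cite{bcn}. The device of
showing that an energy is finite, and then that it is zero, comes from Ambrosio
and Cabr\'e \cite{ac}. Gui, Xie and Xu \cite{gxx} applied these ideas to flows
which omit a direction, so that $\phi$ is bounded. What we add is a second
integration by parts, based on the classical balance of angular momentum, which
removes the need for any bound on $\phi$.

To close this section, we point out that the proof only involves the speed
through the averages
\begin{equation}\label{ab}
a(r)=\frac1{2\pi r}\int_{|x|=r}|v|^2\,ds
\quad\text{and}\quad
b(r)=\frac1{2\pi r}\int_{|x|=r}|v|^{-2}\,ds .
\end{equation}
Changing the cut-off therefore gives the following extension, in which $|v|$
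need not be bounded from above or away from zero.

\begin{theo}\label{th2}
Let $v$ be a $C^1(\R^2)$ solution of \eqref{euler} which vanishes nowhere. If
$a(r)^2\,b(r)=O(\ln r)$ as $r\to+\infty$, then the conclusion of
Theorem~\ref{th1} holds.
\end{theo}


\section{Proof of Theorem~\ref{th1}}\label{sec2}

We fix the notation in Section~\ref{sec21} and derive three identities in
Section~\ref{sec22}. In Section~\ref{sec23} we deduce the theorem from an energy
inequality, Proposition~\ref{key}, which is proved in Section~\ref{sec3}.

\subsection{Scheme of the proof and notation}\label{sec21}

Let $v$ be a nowhere vanishing solution of \eqref{euler}. As the plane is simply
connected, there is $\phi\in C^1(\R^2)$ such that
\[
v=|v|\,(\cos\phi,\sin\phi).
\]
We have to show that $\phi$ is constant. Testing $\dv(|v|^2\nabla\phi)=0$ with
$\chi\phi$, where $\chi$ is a cut-off, produces the error term
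$\int\phi\,|v|^2\nabla\phi\cdot\nabla\chi$, which is quadratic in $\phi$. If
$\chi$ is radial, this term only involves $|v|^2x\cdot\nabla\phi$, and that is
the divergence of the vector field $\ell v$, where
\[
\ell=x^\perp\cdot v=x_1v_2-x_2v_1
\]
is the angular momentum. Since $|\ell v|\le|x|\,|v|^2$, one more integration by
parts makes the error term linear in $\phi$, with controlled coefficients.

We write $\nabla^\perp=(-\partial_2,\partial_1)$, and we denote by $B_r$ and
$S_r$ the open disc and the circle of radius $r$ centred at the origin.

\subsection{A preliminary lemma}\label{sec22}

\begin{lem}\label{lem}
In $\R^2$, there holds
\begin{align}
|v|^2\nabla\phi&=\nabla^\perp p,\label{conj}\\
\dv(\ell v)&=x\cdot\nabla^\perp p.\label{ang}
\end{align}
Moreover, for every $r>0$,
\begin{equation}\label{flux}
\int_{S_r}\ell\,(v\cdot x)\,ds=0.
\end{equation}
\end{lem}

\begin{proof}
Using $\partial_1v_1=-\partial_2v_2$ and then the momentum equation, we get
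\[
|v|^2\nabla\phi=v_1\nabla v_2-v_2\nabla v_1
=(v\cdot\nabla v_2,\,-v\cdot\nabla v_1)=\nabla^\perp p
\]
and
\[
\dv(\ell v)=v\cdot\nabla\ell
=x_1\,(v\cdot\nabla v_2)-x_2\,(v\cdot\nabla v_1)=x\cdot\nabla^\perp p.
\]
Since $x\cdot\nabla^\perp p=-\dv(p\,x^\perp)$, the field $\ell v+p\,x^\perp$ is
divergence free. Its flux through $S_r$ is thus zero, and this is \eqref{flux}
because $x^\perp$ is tangent to $S_r$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{th1}}\label{sec23}

The key estimate is the following one, in which $a$ is given by \eqref{ab}.

\begin{pro}\label{key}
Let $v$ be a nowhere vanishing solution of \eqref{euler}, and let
$F\in C^2(\R)$ vanish in a neighbourhood of $+\infty$. Then, with $r=|x|$,
\begin{equation}\label{keyineq}
\int_{\R^2}F(r^2)\,|v|^2|\nabla\phi|^2\,dx\le
\int_{\R^2}\Big(2r\,|F'(r^2)|\,|v|^2+8\pi r^3\,|F''(r^2)|\,a(r)\Big)\,
|\nabla\phi|\,dx .
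\end{equation}
\end{pro}

\begin{proof}[Proof of Theorem~\ref{th1}]
Fix a smooth function $\zeta:\R\to[0,1]$ equal to $1$ in $(-\infty,1]$ and to
$0$ in $[4,+\infty)$, and set $h=\zeta^4$. Then $h'$ and $h''$ vanish outside
$(1,4)$, and
\begin{equation}\label{h}
|h'|+|h''|\le C\zeta^2=C\sqrt h .
\end{equation}
Here and below, $C$ denotes various constants which depend only on $\zeta$.

For $R>0$, apply Proposition~\ref{key} with $F(t)=h(t/R^2)$, and put
$\chi_R(x)=F(|x|^2)$. The integrand on the right of \eqref{keyineq} vanishes
outside the annulus $A_R=B_{2R}\setminus B_R$. In this annulus, it is at most
$C\eta^{-2}R^{-1}\sqrt{\chi_R}\,|\nabla\phi|$ by \eqref{bounds} and \eqref{h}.
Since $|v|\ge\eta$ and $A_R$ has area $3\pi R^2$, the Cauchy--Schwarz inequality
gives
\begin{equation}\label{final}
I_R:=\int_{\R^2}\chi_R\,|\nabla\phi|^2\,dx
\le\frac{C}{\eta^4R}\int_{A_R}\sqrt{\chi_R}\,|\nabla\phi|\,dx
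\le K\Big(\int_{A_R}\chi_R\,|\nabla\phi|^2\,dx\Big)^{1/2},
\end{equation}
with $K$ independent of $R$. In particular $I_R\le K\sqrt{I_R}$, that is,
$I_R\le K^2$. As $\chi_R=1$ in $B_R$ and $R$ is arbitrary, it follows that
$\nabla\phi\in L^2(\R^2)$. The right-hand side of \eqref{final} therefore tends
to $0$ as $R\to+\infty$, whence $\nabla\phi=0$ in $\R^2$.

Thus $v=|v|\,e$ for a fixed unit vector $e$, and $\dv v=0$ reads
$e\cdot\nabla|v|=0$. This is \eqref{shear} with $V(t)=|v(te^\perp)|>0$.
\end{proof}


\section{Proof of Proposition~\ref{key}}\label{sec3}

We have $\int_{\R^2}\nabla^\perp p\cdot\nabla\xi\,dx=0$ for every compactly
supported $C^1$ function $\xi$: integrate by parts if $\xi$ is smooth, and
mollify $\xi$ otherwise. Take $\xi=F\phi$, where $F$ and its derivatives are
evaluated at $|x|^2$. Using \eqref{conj}, then \eqref{ang}, and then integrating
by parts, we obtain
\begin{equation}\label{identity}
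\begin{aligned}
\int_{\R^2}F\,|v|^2|\nabla\phi|^2\,dx
&=-2\int_{\R^2}F'\,\phi\;x\cdot\nabla^\perp p\,dx
=-2\int_{\R^2}F'\,\phi\,\dv(\ell v)\,dx\\
&=2\int_{\R^2}F'\,\ell\,(v\cdot\nabla\phi)\,dx
+4\int_{\R^2}F''\,\phi\,\ell\,(v\cdot x)\,dx .
\end{aligned}
\end{equation}
Since $|\ell|\le r|v|$, the first term of the last line is bounded by the first
term on the right of \eqref{keyineq}.

We estimate the second term circle by circle. By \eqref{flux}, we may subtract
from $\phi$ its value at the point $(r,0)$ of $S_r$. On $S_r$ we have
$|\phi-\phi(r,0)|\le\int_{S_r}|\nabla\phi|\,ds$ and
$|\ell\,(v\cdot x)|\le r^2|v|^2$. Hence
\[
\Big|\int_{S_r}\phi\,\ell\,(v\cdot x)\,ds\Big|
=\Big|\int_{S_r}\big(\phi-\phi(r,0)\big)\,\ell\,(v\cdot x)\,ds\Big|
\le2\pi r^3a(r)\int_{S_r}|\nabla\phi|\,ds .
\]
Multiplying by $4|F''(r^2)|$ and integrating over $r>0$ gives the second term on
the right of \eqref{keyineq}. This proves Proposition~\ref{key}, and completes
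the proof of Theorem~\ref{th1}.\hfill$\Box$

\begin{rem}\label{remH1}
The same proof applies if $v$ and $p$ are only in $H^1_{\rm loc}(\R^2)$ and
\eqref{euler} and \eqref{bounds} hold almost everywhere, which is the setting of
\cite{glxx}. As there, one uses the lifting theorem \cite{bz}: an $H^1$ map from
a disc into the unit circle is of the form $(\cos\phi,\sin\phi)$ with
$\phi\in H^1$, and $\phi$ is unique up to a constant in $2\pi\mathbb Z$. This
provides an argument $\phi\in H^1_{\rm loc}(\R^2)$. Then \eqref{conj} and
\eqref{ang} hold almost everywhere, and $\ell v\in H^1_{\rm loc}(\R^2)$ because
$v$ is bounded. Formulas \eqref{flux} and \eqref{identity} follow by integration
by parts in $H^1$. Lastly, $\phi$ is absolutely continuous on $S_r$ for almost
every $r$, which is all that the estimate on circles requires.
\end{rem}


\section{Proof of Theorem~\ref{th2}}\label{sec4}

We replace the cut-off of Section~\ref{sec23} by a logarithmic one, as in
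\cite{gxx}. For $R\ge3$, let $F(t)=h\big(\ln t/(2\ln R)\big)$ for $t>0$ and
$F(t)=1$ for $t\le0$, and put $\chi_R(x)=F(|x|^2)$. Then $\chi_R=1$ in $B_R$.
The function $r|F'(r^2)|+r^3|F''(r^2)|$ vanishes outside
$D_R=B_{R^4}\setminus B_R$, and by \eqref{h} it is at most
$C\sqrt{\chi_R}/(r\ln R)$ in $D_R$. Proposition~\ref{key} and the
Cauchy--Schwarz inequality give
\[
\int_{\R^2}\chi_R\,|v|^2|\nabla\phi|^2\,dx\le\frac{C}{\ln R}
\Big(\int_{D_R}\frac{(|v|^2+a(r))^2}{r^2\,|v|^2}\,dx\Big)^{1/2}
\Big(\int_{D_R}\chi_R\,|v|^2|\nabla\phi|^2\,dx\Big)^{1/2}.
\]
The average of $(|v|^2+a)^2/|v|^2$ over $S_r$ equals $3a+a^2b$. This is at most
$4a^2b$, since $ab\ge1$ by the Cauchy--Schwarz inequality. The first integral
over $D_R$ is therefore bounded by
\[
8\pi\int_R^{R^4}a(r)^2\,b(r)\,\frac{dr}{r}=O(\ln^2R)
\quad\text{as }R\to+\infty .
\]
Consequently, there is a constant $K$ such that, for all large $R$,
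\[
\int_{\R^2}\chi_R\,|v|^2|\nabla\phi|^2\,dx\le
K\Big(\int_{D_R}\chi_R\,|v|^2|\nabla\phi|^2\,dx\Big)^{1/2}.
\]
As after \eqref{final}, this shows first that $|v|\nabla\phi\in L^2(\R^2)$, and
then that $|v|\nabla\phi=0$. Since $v$ vanishes nowhere, $\phi$ is constant, and
we conclude as in Section~\ref{sec23}.\hfill$\Box$


\end{document}
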